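\documentclass[11pt,a4paper]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\buchi{B\"uchi}
\newcommand\cobuchi{Co-B\"uchi}
\newcommand\A{\mathcal A}
\newcommand\B{\mathcal B}
\newcommand\C{\mathcal C}
\newcommand\D{\mathcal D}
\newcommand\G{\mathcal G}
\newcommand\M{\mathcal M}
\newcommand\scL{\mathcal L}
\newcommand\zero{\mathtt 0}
\newcommand\one{\mathtt 1}
\newcommand\shift{\mathsf{shift}}
\newcommand\done{\mathsf{done}}
\newcommand\test[2]{\langle #1,#2\rangle}
\newcommand\ind{\mathrm{ind}}

\begin{document}
\sloppy

\title{Minimising Good-for-Games automata\\ is hard to approximate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Finding a smallest deterministic or good-for-games (GFG) \buchi\ or parity automaton is known to be NP hard, for state based and for transition based acceptance.
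We show that it is NP hard even to come within a factor of $n^{1-\varepsilon}$ of the optimum, for every $\varepsilon>0$ and over a two letter alphabet.
The exponent is optimal, as returning the input achieves the factor $n$.
All cases follow from a single gap: given a deterministic \buchi\ automaton with $n$ states, it is NP hard to tell whether $n^\varepsilon$ states suffice for an equivalent deterministic \buchi\ automaton, or whether even nondeterministic Muller automata need more than $n^{1-\varepsilon}$ states.

State based GFG \cobuchi\ automata behave differently.
Their number of states and their number of transitions can both be approximated within a factor of $2$, and this factor is optimal under the Unique Games Conjecture.
\end{abstract}

\section{Introduction}

Good-for-games (GFG) automata \cite{HP06}, also called history-deterministic automata, can stand in for deterministic automata in synthesis, where their size determines the size of the game to be solved.
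Schewe proved that minimisation is NP-complete for deterministic \cite{Sch10} and for GFG \cite{Sch20} \buchi, \cobuchi, and parity automata with state based acceptance.
With transition based acceptance, GFG \cobuchi\ automata can be minimised in polynomial time \cite{AK22}, while Abu Radi and Ehlers \cite{AE25} have shown that the other cases remain NP-complete.

These hardness results concern the exact optimum, and their alphabets grow with the instance.
They leave room for an efficient algorithm that always finds a \emph{nearly} minimal automaton.
In Schewe's reduction from vertex cover, for example, the optimum for a graph with $N$ vertices always lies between $2N$ and $3N$; what is hard there is the placement of the acceptance condition on states (cf.\ \cite{Cas25}).

We show that, unless P${}={}$NP, there is no such algorithm for GFG \buchi\ and parity automata, nor for deterministic \buchi, \cobuchi, and parity automata.
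Even over two letters, and with either kind of acceptance, the factor $n^{1-\varepsilon}$ is out of reach.
For state based GFG \cobuchi\ automata, the threshold is $2$ instead, where the lower bound assumes the Unique Games Conjecture.
Between them, these results cover all twenty problems of the main theorem of \cite{Sch20}.

Our main reduction starts from graph colouring.
Colouring has been used for the minimisation of Rabin automata \cite{Cas22}, where the optimum equals the chromatic number, and of generalised \buchi\ automata \cite{CIKMP25}.
In both cases the alphabet and the acceptance condition grow with the graph.
On finite words, strong inapproximability is known for finding an automaton consistent with a sample \cite{PW93,CLN14} and for turning a deterministic automaton into a small nondeterministic one \cite{CHHK14}, and we share the use of graph products with \cite{CLN14,CHHK14}.
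Our languages ask whether a token can survive forever, like those with which Kuperberg and Skrzypczak \cite{KS15} separate GFG from deterministic \cobuchi\ automata.
The new ingredient is a set of moves for the tokens under which an automaton has to remember the colours of many vertices at once, but little else.

\section{Automata}

\subsection{Nondeterministic Muller and Parity Automata}

A \emph{nondeterministic Muller automaton} $\A=(\Sigma,Q,q_0,\delta,\mathcal F)$ has a finite alphabet $\Sigma$, a finite set $Q$ of states, an initial state $q_0$, a transition function $\delta:Q\times\Sigma\to 2^Q\setminus\{\emptyset\}$, and a family $\mathcal F$ of sets of transitions.
Here, a \emph{transition} is a triple $(q,\sigma,q')$ with $q'\in\delta(q,\sigma)$.
A \emph{path} is a sequence of consecutive transitions, and its \emph{label} is the sequence of their letters.
A \emph{run} on $\alpha\in\Sigma^\omega$ is a path from $q_0$ with label $\alpha$.
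It is \emph{accepting} if the set of transitions it takes infinitely often belongs to $\mathcal F$.
The language $\scL(\A)$ consists of the words with an accepting run, and automata with the same language are \emph{equivalent}.

In a \emph{parity automaton}, $\mathcal F$ is described by assigning natural numbers, called priorities, to the states (\emph{state based} acceptance) or to the transitions (\emph{transition based} acceptance).
The accepting runs are those whose highest recurring priority is even.
Parity automata are state based unless we say otherwise.
A state based automaton can be read as a transition based one by giving each transition the priority of its source.

\subsection{\buchi\ and \cobuchi\ Automata}

A parity automaton is a \emph{\buchi} automaton if it uses only the priorities $1$ and $2$, and a \emph{\cobuchi} automaton if it uses only $2$ and $3$.
In a transition based \cobuchi\ automaton, the transitions of priority $2$, and the paths made of them, are called \emph{safe}.
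Generalised \buchi, Rabin, Streett, and Emerson--Lei automata are further special cases of Muller automata, which is all we need to know about them.

\subsection{Deterministic and Good-for-Games Automata}

An automaton is \emph{deterministic} if all sets $\delta(q,\sigma)$ are singletons.
It is \emph{good-for-games} if it has a \emph{strategy} $\nu:\Sigma^*\to Q$ such that, for every $\alpha\in\Sigma^\omega$, the values of $\nu$ on the prefixes of $\alpha$ are the states of a run on $\alpha$, and this run is accepting if $\alpha\in\scL(\A)$.
Deterministic automata are good-for-games.

\subsection{Residuals \& Conventions}

We write $\A_q$ for $\A$ with initial state $q$.
The \emph{residuals} of a language $L$ are the languages $u^{-1}L=\{\beta\mid u\beta\in L\}$ with $u\in\Sigma^*$.
A GFG automaton $\A$ with strategy $\nu$ satisfies
\begin{equation}
\label{eq:residual}
\scL(\A_{\nu(u)})=u^{-1}\scL(\A)\qquad\text{for all }u\in\Sigma^*.
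\end{equation}
Indeed, `$\subseteq$' holds because $\nu(u)$ can be reached by reading $u$, and `$\supseteq$' holds because the run that $\nu$ selects on $u\beta$ is in $\nu(u)$ after $u$.

As in \cite{Sch20}, the \emph{size} of an automaton is either its number of states or its number of transitions.
An automaton with $m$ states has at least $m|\Sigma|$ transitions, with equality if it is deterministic.
We count all states.%
\footnote{In \cite{Sch20}, an accepting and a rejecting sink are not counted.
The difference of at most two states does not affect our hardness results, and we return to it for the algorithm at the end of Section \ref{sec:approx}.}

A minimisation problem asks for an equivalent automaton of least size in some target class.
An algorithm \emph{approximates it within a factor} $r$ if it returns an equivalent automaton from the target class whose size is at most $r$ times the optimum.
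Where the input is a GFG automaton, its GFG-ness is promised and need not be checked.

\section{Main Result}

Our main result is the following gap.

\begin{theorem}
\label{theo:main}
Let $0<\varepsilon<\frac12$.
Given a deterministic \buchi\ automaton $\B$ with $n$ states over the alphabet $\{\zero,\one\}$, it is NP hard to distinguish the following two cases.
\begin{enumerate}
\item[(a)] Some state based deterministic \buchi\ automaton with at most $n^{\varepsilon}$ states is equivalent to $\B$.
\item[(b)] Every nondeterministic Muller automaton that is equivalent to $\B$ has more than $n^{1-\varepsilon}$ states.
\end{enumerate}
\end{theorem}

The gap applies to every target class that lies between the classes in (a) and (b).

\begin{corollary}
\label{cor:main}
Let $\varepsilon>0$.
Unless P${}={}$NP, none of the following problems can be approximated in polynomial time within a factor of $n^{1-\varepsilon}$, where $n$ is the size of the given automaton.
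\begin{enumerate}
\item Given a deterministic or GFG \buchi\ automaton, find a smallest equivalent GFG \buchi\ automaton.
\item Given a deterministic or GFG \buchi\ or parity automaton, find a smallest equivalent GFG parity automaton.
\item Given a deterministic \buchi, \cobuchi, parity, generalised \buchi, Rabin, Streett, or Emerson--Lei automaton, find a smallest equivalent deterministic automaton of the same type.
\end{enumerate}
This holds for both measures of size, for state based and for transition based acceptance, and over a two letter alphabet.
\end{corollary}

Items 1 and 2 include the optimisation versions of twelve of the twenty problems in \cite[Theorem~3.1]{Sch20}.
The other eight start from a \cobuchi\ automaton, and are covered by our second theorem.

\begin{theorem}
\label{theo:co}
Consider the problems of finding, for a given deterministic or GFG \cobuchi\ automaton, a smallest equivalent state based GFG \cobuchi\ or GFG parity automaton, in either measure of size.
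\begin{enumerate}
\item Each of them can be approximated within a factor of $2$ in polynomial time.
\item If the Unique Games Conjecture holds, then each of them is NP hard to approximate within a factor of $2-\varepsilon$, for every $\varepsilon>0$.
\end{enumerate}
\end{theorem}

In Theorem \ref{theo:co}, the alphabet is part of the input.
Its second claim is our only use of the Unique Games Conjecture \cite{Kho02}.
A proof of the conjecture has recently been announced \cite{OAI26}; we keep it as an explicit hypothesis.

We give the algorithm in Section \ref{sec:approx}.
The hardness results are proved in Section \ref{sec:hard}, which can be read independently.

\section{Approximation in P}
\label{sec:approx}

The algorithm starts from a minimal transition based automaton.
We use two known results, due to Abu Radi and Kupferman and to Boker, Kupferman, and Skrzypczak, respectively.

\begin{lemma}[\cite{AK22}]
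\label{lem:AK}
Given a transition based GFG \cobuchi\ automaton, one can compute in polynomial time an equivalent transition based GFG \cobuchi\ automaton $\M$ with the least possible number of states, such that, for all states $q$ and letters $\sigma$,
\begin{itemize}
\item $q$ is reachable and $\M_q$ is good-for-games,
\item all $\sigma$-successors of $q$ have the same language, and
\item at most one $\sigma$-transition from $q$ is safe.
\end{itemize}
\end{lemma}

\begin{lemma}[\cite{BKS17}]
\label{lem:BKS}
If a GFG parity automaton $\A$ is equivalent to a GFG \cobuchi\ automaton, then it is equivalent to a GFG \cobuchi\ automaton whose states and transitions are among those of $\A$.
\end{lemma}

Let $L$ be the language of the input, and let $\M$ be the automaton from Lemma \ref{lem:AK}, with states $Q$, initial state $q_0$, and $m=|Q|$.
The two lemmas yield:

\begin{corollary}
\label{cor:m}
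Every GFG parity automaton for $L$ has at least $m$ states and at least $m|\Sigma|$ transitions.
\qed
\end{corollary}

For the number of states, the factor $2$ now follows from the usual translation to state based acceptance, which doubles each state.
The transitions need more care, because $\M$ can have up to $m^2|\Sigma|$ of them.
We save transitions by postponing each nondeterministic choice until it is cheap.

By the second property in Lemma \ref{lem:AK}, every state that $\M$ can reach by reading $u$ has the language $u^{-1}L$.
The sets $Q_R=\{q\in Q\mid \scL(\M_q)=R\}$, where $R$ ranges over the residuals of $L$, are therefore non-empty and partition $Q$.
The partition can be computed in polynomial time: inclusion between GFG automata is decided by the simulation game (see \cite[Section~4]{Sch20}), which for two \cobuchi\ automata is a parity game with three priorities.

We define a state based \cobuchi\ automaton $\C$ with initial state $q_0$.
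It has the states in $Q$, with priority $2$, and a \emph{hub} $h_R$ with priority $3$ for every residual $R$.
For a residual $R$, a letter $\sigma$, and $R'=\sigma^{-1}R$,
\begin{itemize}
\item a state $q\in Q_R$ takes its safe $\sigma$-transition from $\M$ if there is one, and moves to $h_{R'}$ otherwise;
\item the hub $h_R$ can move to any state in $Q_{R'}$ if $|Q_{R'}|\leq|Q_R|$, and moves to $h_{R'}$ otherwise.
\end{itemize}
The strategy in the following proof, which follows the oldest safe path, is the standard one for \cobuchi\ automata (cf.\ \cite{KS15}).

\begin{lemma}
\label{lem:hubs}
$\C$ is a GFG automaton for $L$ with at most $2m$ states and at most $2m|\Sigma|$ transitions.
\end{lemma}

\begin{proof}
There are at most $m$ hubs.
The states in $Q$ have $m|\Sigma|$ outgoing transitions in total, and $h_R$ has at most $|Q_R|\cdot|\Sigma|$.
As the sets $Q_R$ partition $Q$, the bounds on the size follow.

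After reading $u$, every run of $\C$ is in $Q_{u^{-1}L}\cup\{h_{u^{-1}L}\}$.
An accepting run eventually avoids the hubs.
Its label is thus of the form $u\beta$, where $\beta$ labels a safe path of $\M$ from a state in $Q_{u^{-1}L}$.
This gives $\beta\in u^{-1}L$, and hence $\scL(\C)\subseteq L$.

It remains to give a strategy that accepts all words in $L$.
For an input $\alpha=a_0a_1\ldots$, let $R_i=(a_0\ldots a_{i-1})^{-1}L$.
A \emph{thread} is a pair $(i,q)$ with $q\in Q_{R_i}$.
It is \emph{alive} at time $j\geq i$ if $\M$ has a safe path from $q$ with label $a_i\ldots a_{j-1}$.
This path is unique and ends in $Q_{R_j}$, and we call its last state the state of the thread at time $j$.
We order threads by their first component, breaking ties by a fixed order on $Q$.

When the strategy has to move from a hub into $Q_{R_j}$ at time $j$, it selects the state of the least thread alive at time $j$.
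There is such a thread, as the threads $(j,q)$ are alive, and the choice depends only on $a_0\ldots a_{j-1}$.
The run then follows this thread for as long as the thread is alive.

If $\alpha\in L$, an accepting run of $\M$ provides a thread $\theta$ that stays alive forever.
Only finitely many threads precede $\theta$.
So there is a time $J$ after the start of $\theta$ by which all those of them that ever die have died.
Suppose that the run is in a hub after time $J$.
As $|Q_R|$ increases with every move from a hub to a hub, the run returns to $Q$ within $m$ steps.
It then joins $\theta$ or a smaller thread that is still alive.
This thread never dies, so the run sees no further hub and is accepting.
\end{proof}

Corollary \ref{cor:m} and Lemma \ref{lem:hubs} establish the first claim of Theorem \ref{theo:co}.

If sinks are not counted, let $s\leq 2$ be the number of residuals of $L$ that are empty or universal.
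Replacing $Q_R\cup\{h_R\}$ by a sink for these residuals leaves at most $2(m-s)$ states and $2(m-s)|\Sigma|$ transitions.
By \eqref{eq:residual}, the strategy of any GFG parity automaton for $L$ visits at most $s$ of the two sinks, so by Corollary \ref{cor:m} the automaton has at least $m-s$ other states.
The factor is therefore $2$ under this convention, too.

\section{NP Hardness of Approximation}
\label{sec:hard}

For a graph $\G$ with $N$ vertices and a constant $t$, we define a language $\scL_t(\G)$.
We show that every automaton for it needs about $\chi(\G)^t$ states, where $\chi(\G)$ is the chromatic number, and that a colouring with $k$ colours yields a deterministic \buchi\ automaton with $O(N^2k^t)$ states.
The reduction outputs the automaton for the trivial colouring with $N$ colours.
For large $t$, the overhead $N^2$ is negligible, and the gap for colouring carries over to automata.
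At the end of the section, we treat GFG \cobuchi\ automata by a separate reduction.

We call a simple undirected graph $\G=(V,E)$ \emph{binary} if $V=\{\zero,\one\}^\ell$ for some $\ell\geq1$, and write $N=2^\ell$.
We use Zuckerman's derandomisation of a theorem of Feige and Kilian.

\begin{lemma}[\cite{FK98,Zuc07}]
\label{lem:zuckerman}
For every $0<\eta<\frac12$, it is NP hard to distinguish graphs $\G$ with $N$ vertices and $\chi(\G)\leq N^\eta$ from those with $\chi(\G)\geq N^{1-\eta}$.
\end{lemma}

We may assume that $N$ exceeds any given constant.
We may also assume that $\G$ is binary: apply the lemma with $\eta/2$ and add isolated vertices up to the next power of two.
This preserves $\chi(\G)$, and $N^{1-\eta/2}\geq(2N)^{1-\eta}$ holds for large $N$.

\subsection{The Token Language}

Fix a binary graph $\G=(V,E)$ and a number $t\geq1$.
A \emph{command} is one of the following finite words over $\{\zero,\one\}$:
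\begin{itemize}
\item the word $\shift=\zero$, or
\item a \emph{test} $\test xy=\one\,x_1\ldots x_t\,y_1\ldots y_t$, where $x,y\in V^t$.
\end{itemize}
Every word in $\{\zero,\one\}^\omega$ factors uniquely into a sequence $\gamma_0\gamma_1\gamma_2\ldots$ of commands.

Commands move tokens on the set $I=\{0,1,\ldots,t\}$ of \emph{positions}.
The effect of a command $\gamma$ is a partial function $f_\gamma$ from $I$ to $I$, and a token dies where this function is undefined.
We let $f_\shift(i)=i+1$ for $i<t$ and leave $f_\shift(t)$ undefined.
For a test, we let $f_{\test xy}(0)=0$ and, for $i\geq1$,
\[
f_{\test xy}(i)=
\begin{cases}
i & \text{if } x_i=y_i,\\
0 & \text{if } \{x_i,y_i\}\in E,\\
\text{undefined} & \text{otherwise.}
\end{cases}
\]
In particular, the \emph{diagonal} tests $\test xx$ leave all tokens where they are.

A \emph{survivor} of $\gamma_0\gamma_1\gamma_2\ldots$ is an infinite sequence $i_s,i_{s+1},\ldots$ of positions, starting at any index $s\geq0$, with $i_{r+1}=f_{\gamma_r}(i_r)$ for all $r\geq s$.
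The \emph{token language} $\scL_t(\G)\subseteq\{\zero,\one\}^\omega$ consists of the words that have no survivor.

\subsection{From Automata to Colourings}

We need a standard bound on the chromatic number of graph products (cf.\ \cite{LV89}), whose short proof we include.

\begin{lemma}
\label{lem:product}
Let $\kappa:V^t\to Q$ be a function into a set with $|Q|<\big(\chi(\G)/(\ell+1)\big)^t$.
Then there are $x,y\in V^t$ and $b\in\{1,\ldots,t\}$ with $\kappa(x)=\kappa(y)$ and $\{x_b,y_b\}\in E$.
\end{lemma}

\begin{proof}
For a non-empty set $U\subseteq V$, let $\ind(U)$ be the size of a largest independent subset of $U$.
Choose $U$ such that $z=|U|/\ind(U)\geq1$ is maximal.
We can colour $\G$ by repeatedly removing a largest independent set from the remaining vertices.
After $r$ steps, at most $N(1-1/z)^r\leq Ne^{-r/z}$ vertices remain, and thus none if $r>z\ln N$.
Hence $\chi(\G)\leq z\ln N+1\leq z(\ell+1)$.

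If there are no $x$, $y$, and $b$ as claimed, then, for every $q\in Q$, all $t$ projections of $\kappa^{-1}(q)\cap U^t$ are independent sets.
This implies $|U|^t\leq|Q|\cdot\ind(U)^t$, and therefore $|Q|\geq z^t\geq\big(\chi(\G)/(\ell+1)\big)^t$, a contradiction.
\end{proof}

The next lemma is the core of the argument.
Between any two shifts, a small automaton can be made to overlook a test that rescues the token on some position.
We have no control over which position this is, but one such opportunity between any two shifts turns out to be enough for some token to survive.

\begin{lemma}
\label{lem:large}
Every nondeterministic Muller automaton that recognises $\scL_t(\G)$ has at least $\big(\chi(\G)/(\ell+1)\big)^t$ states.
\end{lemma}

\begin{proof}
Assume that $\A$ recognises $\scL_t(\G)$ with a smaller set $Q$ of states.
Let $W$ be the concatenation of all diagonal tests, in any order, and let
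\[
\alpha=\big(W^{|Q|}\,\shift\big)^\omega .
\]
On $\alpha$, tokens are moved only by the shifts, and no token outlives $t+1$ of them.
So $\alpha\in\scL_t(\G)$, and $\A$ has an accepting run $\rho=\rho_0\rho_1\rho_2\ldots$, where each path $\rho_r$ has the label $W^{|Q|}\,\shift$.
This label moves a token from position $i-1$ to position $i$, for all $i\in\{1,\ldots,t\}$.

\smallskip
\emph{We first construct, for every $r$, a position $b_r\in\{1,\ldots,t\}$ and a path $\rho_r'$ such that
\begin{enumerate}
\item $\rho_r'$ has the same first state, last state, and set of transitions as $\rho_r$, and
\item the label of $\rho_r'$ is a sequence of commands that moves a token from position $b_r$ to position~$1$.
\end{enumerate}}
Two of the states that $\rho_r$ reaches after $W^0,W^1,\ldots,W^{|Q|}$ coincide.
We can thus write $\rho_r=\mu\lambda\mu'$, where $\mu$ is labelled with a power of $W$, and $\lambda$ leads from a state $p$ back to $p$ and is labelled with a positive power of $W$.
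For each $x\in V^t$, we cut $\lambda=\lambda_x\lambda_x'$ in the middle of the test $\test xx$ in the first copy of $W$, that is, directly after the part $\one x_1\ldots x_t$ of this test.
Let $\kappa(x)$ be the state at the cut.

Lemma \ref{lem:product} provides $x$, $y$, and $b_r$ with $\kappa(x)=\kappa(y)$ and $\{x_{b_r},y_{b_r}\}\in E$.
Then $\lambda_x\lambda_y'$ is a path from $p$ to $p$ that uses only transitions of $\lambda$, so that
\[
\rho_r'=\mu\;\lambda_x\lambda_y'\;\lambda\;\mu'
\]
satisfies (1).
Its label consists of diagonal tests, the test $\test xy$, further diagonal tests, and a shift.
A token on position $b_r$ stays there until $\test xy$ moves it to $0$, and stays on $0$ until the shift moves it to $1$.
This shows (2).

\smallskip
\emph{We now select the rounds in which $\rho_r'$ is used.}
Consider the forest on $\mathbb N_0\times\{1,\ldots,t\}$ with the roots $(0,1),\ldots,(0,t)$, in which the parent of $(r+1,i)$ is
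\[
(r,i-1)\ \text{ if } i\geq2,\qquad\text{and}\qquad (r,b_r)\ \text{ if } i=1 .
\]
The forest is infinite, finitely branching, and has finitely many roots.
By K\H{o}nig's lemma, it has an infinite branch $(0,i_0),(1,i_1),(2,i_2),\ldots$.
Let $\rho'$ result from $\rho$ by replacing $\rho_r$ with $\rho_r'$ for exactly those $r$ with $i_{r+1}=1$.

By (1), $\rho'$ is a run that takes the same transitions infinitely often as $\rho$.
It is therefore accepting.
For every $r$, the label of its $r$-th segment moves a token from $i_r$ to $i_{r+1}$: if $i_{r+1}\geq2$, then the segment is $\rho_r$ and $i_r=i_{r+1}-1$, and if $i_{r+1}=1$, then the segment is $\rho_r'$ and $i_r=b_r$.
Thus $\A$ accepts a word with a survivor, which is a contradiction.
\end{proof}

\subsection{From Colourings to Automata}

For the upper bound, we use a variant of the breakpoint construction \cite{MH84}.
Colours do not reveal whether a token survives a test, but they do determine where it goes \emph{if} it survives.
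It therefore suffices to follow one token exactly, and to follow the others on the assumption that they survive the tests.

\begin{lemma}
\label{lem:small}
For every $t$ there is a constant $C_t$ with the following property.
For every binary graph $\G$ and every proper colouring $c:V\to\{1,\ldots,k\}$ with $k\leq N$, there is a deterministic \buchi\ automaton $\B_c$ with at most $C_tN^2k^t$ states that recognises $\scL_t(\G)$.
For fixed $t$, it can be constructed in polynomial time.
If $c$ is injective, then $\B_c$ has at least $N^t$ states.
\end{lemma}

\begin{proof}
Let $g_\shift=f_\shift$.
For a test, let $g_{\test xy}(i)=i$ if $i\geq1$ and $c(x_i)=c(y_i)$, and let $g_{\test xy}(i)=0$ otherwise.
As $c$ is proper,
\begin{equation}
\label{eq:extends}
g_\gamma(i)=f_\gamma(i)\quad\text{whenever $f_\gamma(i)$ is defined.}
\end{equation}
For $S\subseteq I$, we write $g_\gamma(S)$ for the set of those values $g_\gamma(i)$ with $i\in S$ that are defined.

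We first describe $\B_c$ on the level of commands.
Its \emph{main states} are the pairs $(S,j)$ with $j\in S\subseteq I$ and a state $\done$.
The state $\done$ is initial, is the only state with priority $2$, and has the same successors as $(I,0)$.
On a command $\gamma$, the automaton moves from $(S,j)$ to
\begin{itemize}
\item $\big(g_\gamma(S),f_\gamma(j)\big)$ if $f_\gamma(j)$ is defined,
\item $(S',\min S')$ if $f_\gamma(j)$ is undefined and $S'=g_\gamma(S\setminus\{j\})$ is not empty, and
\item $\done$ otherwise.
\end{itemize}
The pair in the first case is a main state by \eqref{eq:extends}.

Suppose that the run on $\gamma_0\gamma_1\ldots$ visits $\done$ only finitely often.
After the last visit, $|S|$ never increases, and it decreases whenever the second case applies.
So eventually only the first case applies, and from then on the components $j$ form a survivor.

Conversely, suppose that there is a survivor $i_s,i_{s+1},\ldots$.
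Let $r\geq s$, and assume that the automaton reads $\gamma_r$ from a state $(S,j)$ with $i_r\in S$.
If $f_{\gamma_r}(j)$ is defined, then $i_{r+1}\in g_{\gamma_r}(S)$ by \eqref{eq:extends}.
If not, then $j\neq i_r$, and $i_{r+1}\in g_{\gamma_r}(S\setminus\{j\})$ by \eqref{eq:extends}.
In both cases, the next main state is a pair whose set contains $i_{r+1}$.
As $\done$ behaves like $(I,0)$, it follows by induction that a run that reads some $\gamma_r$ with $r\geq s$ from $\done$ never returns to $\done$.
The run is therefore rejecting, and we have shown that the language is $\scL_t(\G)$.

It remains to read the commands letter by letter.
A shift is a single letter.
On the letter $\one$, a main state starts to read a test $\gamma=\test xy$, using auxiliary states of priority $1$ that store
\begin{itemize}
\item the pair $(S,j)$ and the number of vertices read completely (at most $(t+1)2^t\cdot2t$ values),
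\item the proper prefix of the current vertex read so far (fewer than $N$ values),
\item the vertex $x_j$, if $j\geq1$ ($N$ values),
\item the colours $c(x_1),\ldots,c(x_t)$ ($k^t$ values), and
\item for each $i\geq 1$ whether $c(x_i)=c(y_i)$, and whether $f_\gamma(j)$ is defined ($2^{t+1}$ values).
\end{itemize}
Each entry in the last three items holds a default value until the last vertex it depends on has been read, and is then computed from this vertex and the stored data.
With the last letter of the test, $g_\gamma$ is known, and so is $f_\gamma(j)$ by \eqref{eq:extends}.
This letter can therefore lead to the next main state.

The bounds on the number of states and on the construction time follow from the list.
If $c$ is injective, then the $N^t$ words $\one x_1\ldots x_t$ lead to different states.
\end{proof}

\subsection{The Gap}

We now combine the two bounds.

\begin{proof}[Proof of Theorem \ref{theo:main}]
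Let $t=\lceil5/\varepsilon\rceil$, and let $\G$ be a binary instance of the problem from Lemma \ref{lem:zuckerman} with $\eta=1/t$.
We may assume that $N$ is large enough for $C_t\leq N$ and $(\ell+1)^t<N$ to hold.
The reduction outputs $\B=\B_c$ for a bijection $c:V\to\{1,\ldots,N\}$.
By Lemma \ref{lem:small}, this takes polynomial time, and the number $n$ of states satisfies
\[
N^t\leq n\leq N^{t+3}.
\]

If $\chi(\G)\leq N^{1/t}$, we apply Lemma \ref{lem:small} to an optimal colouring.
This gives an equivalent deterministic \buchi\ automaton whose number of states is at most
\[
C_tN^3\leq N^4\leq n^{4/t}\leq n^\varepsilon .
\]

If $\chi(\G)\geq N^{1-1/t}$, then by Lemma \ref{lem:large} the number of states of every equivalent nondeterministic Muller automaton is at least
\[
\frac{N^{t-1}}{(\ell+1)^t}>N^{t-2}\geq n^{1-5/(t+3)}\geq n^{1-\varepsilon}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
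We may assume $\varepsilon<1$.
Apply Theorem \ref{theo:main} with $\varepsilon/3$, and let $\B$ be an instance with $m$ states, and thus $2m$ transitions.
For all problems except the one for \cobuchi\ automata, state based deterministic \buchi\ automata are valid inputs and valid outputs, and all valid outputs are Muller automata.
In case (a), an algorithm with the stated factor returns an automaton of size at most
\[
(2m)^{1-\varepsilon}\cdot2m^{\varepsilon/3}\leq4m^{1-2\varepsilon/3}.
\]
In case (b), its output has size greater than $m^{1-\varepsilon/3}$.
For large $m$, this tells the two cases apart.

For deterministic \cobuchi\ automata, note that adding $1$ to all priorities complements a deterministic automaton without changing its size.
Their minimisation problem is thus the same as that of deterministic \buchi\ automata.
\end{proof}

\subsection{Good-for-Games \cobuchi\ Automata}

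For the second claim of Theorem \ref{theo:co}, we adapt the reduction from \cite{Sch10,Sch20}.
We use directed graphs, which turns vertex covers into feedback vertex sets, and we use the edges as letters, which saves one state per vertex.
A \emph{feedback vertex set} of a directed graph $\D=(V,E)$ is a set of vertices that meets every directed cycle.
We write $\tau(\D)$ for the least size of such a set, and $N=|V|$.

\begin{lemma}[{\cite[Theorem~1.1]{Sve13}}]
\label{lem:svensson}
If the Unique Games Conjecture holds then, for every $0<\eta<\frac12$, it is NP hard to distinguish directed graphs with $\tau(\D)\leq\eta N$ from those with $\tau(\D)\geq(1-\eta)N$.
\end{lemma}

Let $\Sigma$ be the disjoint union of $V$ and $E$.
A walker on a vertex $v$ can read the letter $v$ and stay, or read an edge $(v,w)$ and move to $w$; it cannot read other letters.
Let $R_v$ be the set of infinite words that contain only finitely many edges and can be read by a walker who starts on $v$.
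These languages are pairwise different, as $v^\omega\in R_w$ holds only for $w=v$.
The \emph{walk language} of $\D$ is $\scL'(\D)=\bigcup_{v\in V}vR_v$.

\begin{lemma}
\label{lem:colarge}
Every state based GFG parity automaton for $\scL'(\D)$ has at least $N+\tau(\D)$ states.
\end{lemma}

\begin{proof}
Let $\nu$ be a strategy of the automaton, and call a state with language $R_v$ a \emph{$v$-state}.
The run that $\nu$ selects on $v^\omega$ is accepting and, by \eqref{eq:residual}, visits only $v$-states after the first letter.
So, for every $v$, there is a $v$-state with even priority.

Let $C$ be the set of vertices $v$ for which there is a $v$-state with odd priority.
Consider a cycle with edges $e_1,\ldots,e_k$ that starts in $v$.
The word $v(e_1\ldots e_k)^\omega$ is not in $\scL'(\D)$, so the run that $\nu$ selects on it visits some state with odd priority infinitely often.
By \eqref{eq:residual}, this is a $w$-state for a vertex $w$ on the cycle.
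Thus $C$ is a feedback vertex set, and we have found $N+|C|\geq N+\tau(\D)$ different states.
\end{proof}

\begin{lemma}
\label{lem:cosmall}
Given a feedback vertex set $C$ of $\D$, one can construct in polynomial time a deterministic \cobuchi\ automaton for $\scL'(\D)$ with $N+|C|+2$ states.
\end{lemma}

\begin{proof}
We use an initial state and a sink, both with priority $3$, and the states in $(V\times\{2\})\cup(C\times\{3\})$, whose second component is their priority.
The letter $v$ leads from the initial state and from the states $(v,p)$ to $(v,2)$.
An edge $(v,w)$ leads from the states $(v,p)$ to $(w,3)$ if $w\in C$, and to $(w,2)$ otherwise.
All other transitions lead to the sink.

The run avoids the sink exactly on the words $v\beta$ where a walker can read $\beta$ from $v$.
If $\beta$ contains finitely many edges, the run ends up in a state $(w,2)$ and accepts.
Otherwise, the walker enters $C$ along an edge infinitely often, because $\D$ has no cycle outside of $C$, and the run rejects.
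\end{proof}

\begin{proof}[Proof of the second claim of Theorem \ref{theo:co}]
We map an instance $\D$ from Lemma \ref{lem:svensson} to the automaton from Lemma \ref{lem:cosmall} for $C=V$.
If $\tau(\D)\leq\eta N$, there is an equivalent deterministic \cobuchi\ automaton with at most $(1+\eta)N+2$ states.
If $\tau(\D)\geq(1-\eta)N$, every equivalent GFG parity automaton has at least $(2-\eta)N$ states by Lemma \ref{lem:colarge}.
Multiplying by $|\Sigma|$ gives the corresponding bounds for the number of transitions.
For small $\eta$ and large $N$, the ratio between the two bounds exceeds $2-\varepsilon$.
\end{proof}

\section{Discussion}

The twenty problems that are NP-complete by \cite{Sch20} fall into two groups when we ask for approximate solutions.
The eight that start from a \cobuchi\ automaton can be solved within a factor of $2$.
For the other twelve, no polynomial time algorithm improves on the exponent of the trivial factor $n$ unless P${}={}$NP.
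Moving to transition based acceptance, fixing the alphabet, or allowing richer acceptance conditions and full nondeterminism in the output does not change this.

Theorem \ref{theo:main} also excludes guarantees that are polynomial in the optimum.
If a polynomial time algorithm turned every deterministic \buchi\ automaton into an equivalent Muller automaton with at most $k^d$ states, where $k$ is the number of states of a minimal deterministic \buchi\ automaton and $d$ is a constant, then it would separate the cases (a) and (b) for $\varepsilon<1/(d+1)$.

We leave two questions open.
The first is the best factor for state based GFG \cobuchi\ automata over a fixed alphabet, as the walk language needs a growing one.
The second, raised in \cite{Sch20}, is the minimisation of alternating GFG automata.
Lemma \ref{lem:large} does not extend to alternating automata, because universal branching allows for following each token separately.

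\begin{thebibliography}{99}

\bibitem{AE25}
B.~Abu Radi and R.~Ehlers.
Characterizing the polynomial-time minimizable $\omega$-automata.
arXiv:2504.20553, 2025.

\bibitem{AK22}
B.~Abu Radi and O.~Kupferman.
Minimization and canonization of GFG transition-based automata.
\emph{Logical Methods in Computer Science}, 18(3), 2022.
Conference version in \emph{ICALP}, 2019.

\bibitem{BKS17}
U.~Boker, O.~Kupferman, and M.~Skrzypczak.
How deterministic are good-for-games automata?
In \emph{FSTTCS}, 2017. arXiv:1710.04115.

\bibitem{Cas22}
A.~Casares.
On the minimisation of transition-based Rabin automata and the chromatic memory requirements of Muller conditions.
In \emph{CSL}, 2022.

\bibitem{Cas25}
A.~Casares.
Transition-based vs stated-based acceptance for automata over infinite words.
arXiv:2508.15402, 2025.

\bibitem{CIKMP25}
A.~Casares, O.~Idir, D.~Kuperberg, C.~Mascle, and K.~Prakash.
On the minimisation of deterministic and history-deterministic generalised (co)B\"uchi automata.
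In \emph{CSL}, 2025.

\bibitem{CHHK14}
P.~Chalermsook, S.~Heydrich, E.~Holm, and A.~Karrenbauer.
Nearly tight approximability results for minimum biclique cover and partition.
In \emph{ESA}, 2014.

\bibitem{CLN14}
P.~Chalermsook, B.~Laekhanukit, and D.~Nanongkai.
Pre-reduction graph products: Hardnesses of properly learning DFAs and approximating EDP on DAGs.
In \emph{FOCS}, 2014.

\bibitem{FK98}
U.~Feige and J.~Kilian.
Zero knowledge and the chromatic number.
\emph{Journal of Computer and System Sciences}, 57(2):187--199, 1998.

\bibitem{HP06}
T.~A. Henzinger and N.~Piterman.
Solving games without determinization.
In \emph{CSL}, 2006.

\bibitem{Kho02}
S.~Khot.
On the power of unique 2-prover 1-round games.
In \emph{STOC}, 2002.

\bibitem{KS15}
D.~Kuperberg and M.~Skrzypczak.
On determinisation of good-for-games automata.
In \emph{ICALP}, 2015.

\bibitem{LV89}
N.~Linial and U.~Vazirani.
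Graph products and chromatic numbers.
In \emph{FOCS}, 1989.

\bibitem{MH84}
S.~Miyano and T.~Hayashi.
Alternating finite automata on $\omega$-words.
\emph{Theoretical Computer Science}, 32(3):321--330, 1984.

\bibitem{OAI26}
OpenAI.
The Unique Games Theorem.
Preprint, \texttt{github.com/openai/math}, September 2026.

\bibitem{PW93}
L.~Pitt and M.~K. Warmuth.
The minimum consistent DFA problem cannot be approximated within any polynomial.
\emph{Journal of the ACM}, 40(1):95--142, 1993.

\bibitem{Sch10}
S.~Schewe.
Beyond hyper-minimisation---minimising DBAs and DPAs is NP-complete.
In \emph{FSTTCS}, 2010.

\bibitem{Sch20}
S.~Schewe.
Minimising good-for-games automata is NP complete.
arXiv:2003.11979, 2020. Also in \emph{FSTTCS}, 2020; numbering refers to the arXiv version.

\bibitem{Sve13}
O.~Svensson.
Hardness of vertex deletion and project scheduling.
\emph{Theory of Computing}, 9:759--781, 2013. arXiv:1206.3408.

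\bibitem{Zuc07}
D.~Zuckerman.
Linear degree extractors and the inapproximability of Max Clique and Chromatic Number.
\emph{Theory of Computing}, 3:103--128, 2007.

\end{thebibliography}

\end{document}
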